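# Exact optimal profit and replica symmetry breaking in the multi-constraint continuous knapsack problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal profit of the spherical multi-constraint knapsack problem with Gaussian loads, for every ratio α of constraints to items and every filling fraction. The limit is the root of a variational equation. The replica symmetric (RS) value is exact if and only if α ≤ α_c. At half filling α_c ≈ 5.64, whereas the earlier replica analysis placed the instability near 0.85. Beyond α_c the profit falls below the RS value by an amount of order (α − α_c)³, and no finite number of steps of replica symmetry breaking (RSB) gives it exactly. The proofs are rigorous. Their main input is the recently proved formula for the free energy of the spherical perceptron.

## 1. Introduction

Korutcheva, Opper and López [1] applied the replica method to a knapsack problem with as many constraints as items, up to a constant factor. Inoue [2] then studied its continuous version, which is the subject of this paper.

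There are $N$ items of equal utility and $K=\lfloor\alpha N\rfloor$ resources, each of capacity $b$. Item $j$ puts a load $a_{kj}$ on resource $k$ and is taken in the amount $(1+s_j)/2$. The discrete problem has $s_j=\pm1$. The continuous problem keeps only the spherical condition:

$$
\max\Big\{\sum_j s_j\ \Big|\ \frac12\sum_j a_{kj}(1+s_j)\le b\ \ (k=1,\dots,K),\quad \sum_j s_j^2=N\Big\}.\tag{1}
$$

The loads are $a_{kj}=\frac12+\xi_{kj}$, with independent $\xi_{kj}\sim\mathcal N(0,\sigma^2)$. We put $b=\rho N/2$, where $0<\rho<1$ is the filling fraction. The case treated in [1, 2] is $\rho=1/2$. If we write $\sum_js_j=(2\rho-1)N+\sqrt N M$, the constraints become

$$
\frac M2+\frac1{\sqrt N}\sum_j\xi_{kj}(1+s_j)\le0 .\tag{2}
$$

The optimal profit is thus determined by the largest feasible $M$, which we call $M_{\rm opt}$.

Inoue calculated $M_{\rm opt}$ in the RS ansatz. He reported an Almeida–Thouless (AT) instability at $\alpha=0.846$ and a small one step RSB correction beyond it, and he left open whether the one step solution is exact. Annealed and replica calculations for discrete knapsacks are found in [3, 4].

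Problem (1) is a spherical perceptron [5] with random margins. For the ordinary perceptron, Gardner's formula is proved at nonnegative margin [6]. At negative margin it is an upper bound which need not be tight [7], and full RSB is predicted at capacity [8, 9]. A Parisi formula for general potentials, derived with replicas in [10], was recently proved at positive temperature [11]. Random potentials have since been covered as well; see [12, section 7.3] and the references there. The hard constraint threshold at the single margin $-1$, together with its continuous hierarchy of overlaps, is analysed in [13].

Here we solve the hard constraint problem (1) for all $\alpha$ and $\rho$. Section 2 gives the limit of $M_{\rm opt}$. Section 3 finds the exact boundary of the RS region and the order of the transition, and it shows that every finite step solution fails beyond that boundary. To our knowledge these results are not contained in the works above.

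Several tools are borrowed. Martingale forms of Parisi functionals appear in [10, 13, 14]. A convex formulation of this kind, and the idea of deleting a few constraints and then repairing a solution, are used in [13]. Lemma 4 is a variant of Milman's argument for Dvoretzky's theorem [15].

Throughout, $Z$ is a standard Gaussian variable with density $\varphi$ and distribution function $\Phi$. Inequalities between vectors are componentwise, and w.h.p. means with probability tending to one as $N\to\infty$.

## 2. Variational theory

### 2.1. The optimal profit

Let $B$ be a Brownian motion on $[0,1]$ with its usual filtration $(\mathcal F_t)$. Every square integrable $\mathcal F_1$-measurable variable can be written as $X=\mathbb EX+\int_0^1\theta_t\,dB_t$. We call $\theta$ the integrand of $X$. For a continuous, concave, nonincreasing function $L$ on $[0,1]$ that is positive on $[0,1)$, put

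$$
Q_L(X)=\frac{(\mathbb EX)^2}{L(0)}+\int_0^1\frac{\mathbb E\theta_t^2}{L(t)}\,dt .
$$

Let $\mathcal L$ be the set of such functions with $L(0)=1$ and $L(1)>0$. For $L\in\mathcal L$ define

$$
C_L(\kappa)=\min_{B_1+X\ge\kappa}Q_L(X),\qquad
F(L,\kappa)=\int_0^1\frac{dt}{L(t)}-\alpha C_L(\kappa),\qquad
W(\kappa)=\inf_{L\in\mathcal L}F(L,\kappa).\tag{3}
$$

The constraint is imposed almost surely. The minimizer exists and is unique, because $Q_L$ is the square of an equivalent Hilbert norm on $L^2$. Equivalently,

$$
F(L,\kappa)=\max_{B_1+X\ge\kappa}\Big\{\int_0^1\frac{1-\alpha\mathbb E\theta_t^2}{L(t)}\,dt-\alpha(\mathbb EX)^2\Big\}.\tag{4}
$$

**Theorem 1.** *For all $\alpha,\sigma>0$ and $0<\rho<1$, the equation $W(\kappa)=\rho$ has a unique root $\kappa_*$, and*

$$
M_{\rm opt}\longrightarrow4\sigma\sqrt\rho\,\kappa_*\quad\text{in probability.}
$$

The function $L$ plays the role of Parisi's order parameter. The RS ansatz is $L\equiv1$, which gives

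$$
W(\kappa)\le W_{RS}(\kappa)=1-\alpha\,\mathbb E(\kappa-Z)_+^2 .
$$

We begin with two lemmas on these functionals. Given $L$, let $\gamma$ be the measure on $[0,1]$ with $\gamma([t,1])=L(t)$. It has density $-L'$ and an atom of mass $L(1)$ at $1$.

**Lemma 1.** *$Q_L(X)$ is the least value of $\mathbb E\int v_t^2\,d\gamma$ over progressively measurable $v$ with $\int v_t\,d\gamma=X$. When it is finite, it is attained by the martingale*

$$
v_t=\frac{\mathbb EX}{L(0)}+\int_0^t\frac{\theta_s}{L(s)}\,dB_s .\tag{5}
$$

*Proof.* For any $v$ of finite cost, write $v_t=\mathbb Ev_t+\int_0^t\eta_{t,s}\,dB_s$. Stochastic Fubini gives $\mathbb EX=\int\mathbb Ev_t\,d\gamma$ and $\theta_s=\int_{[s,1]}\eta_{t,s}\,\gamma(dt)$. Cauchy–Schwarz applied to both integrals gives $Q_L(X)\le\mathbb E\int v^2d\gamma$. The process (5) represents $X$ and gives equality. ∎

**Lemma 2.** *(a) If $\psi\ge\kappa$ is Lipschitz and $\alpha\mathbb E(1-\psi'(Z))^2\le1$, then $W(\kappa)\ge1-\alpha\mathbb E(\psi(Z)-Z)^2$. In particular,*

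$$
W(\kappa)=W_{RS}(\kappa)\quad\text{if }\alpha\Phi(\kappa)\le1.\tag{6}
$$

*(b) $W(\kappa)+\alpha\kappa^2$ is finite and convex, and $W$ decreases continuously and strictly from $1$ to $-\infty$.*

*Proof.* (a) The integrand of $X=\psi(B_1)-B_1$ is $\theta_t=\mathbb E[\psi'(B_1)-1\mid\mathcal F_t]$, so $\alpha\mathbb E\theta_t^2\le1$. Insert $X$ in (4) and use $1/L\ge1$. The choice $\psi(z)=\max(z,\kappa)$ gives (6).

(b) Taking $\psi(z)=\max(z+c,\kappa)$ with $c$ large shows that $W$ is finite.

Substitute $X=X'+\kappa$ in (4). Then $F(L,\kappa)+\alpha\kappa^2$ is a maximum, over the fixed set $B_1+X'\ge0$, of functions that are affine in the pair $(1/L,\kappa)$. The set $\{1/L:L\in\mathcal L\}$ is convex, because a weighted harmonic mean is concave and increasing in its arguments. Minimizing over $1/L$ therefore leaves a convex function of $\kappa$. In particular $W$ is continuous.

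Let $X=\int v\,d\gamma$ attain $C_L(\kappa)$, with $v$ as in (5). Replacing $v$ by $v_+$ keeps the constraint and does not raise the cost, so $X\ge0$ by uniqueness. Hence $\mathbb EX\ge c:=\mathbb E(\kappa-Z)_+>0$. For $0<\delta\le c$, the competitor $X-\delta$ gives $C_L(\kappa-\delta)\le C_L(\kappa)-c\delta$. This holds for every $L$, so $W$ is strictly decreasing. Its limits follow from (6) and $W\le W_{RS}$. ∎

### 2.2. Zero temperature limit

Let $G$ be a $K\times N$ matrix of independent standard Gaussians. For a unit vector $x$, write $y=Gx$ and $\bar y=K^{-1}\sum_ky_k$. We use repeatedly that $\|G\|=O(\sqrt N)$ w.h.p. Our input is the following result.

**Theorem A** ([11, Theorem 1.1]). *Let $f$ be bounded and continuous, let $\beta>0$, and let $dx$ be the uniform probability measure on the unit sphere. Then $N^{-1}\log\int e^{\beta\sum_kf(y_k)}dx$ converges in probability to*

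$$
\mathcal P_\beta=\inf_m\Big\{\alpha\sup_v\mathbb E\Big[\beta f\Big(B_1+\int_0^1mv\,dt\Big)-\frac12\int_0^1mv^2dt\Big]+\frac12\int_0^1\Big(\frac1{\int_t^1m}-\frac1{1-t}\Big)dt\Big\}.
$$

*Here $m:[0,1]\to[0,1]$ is nondecreasing, and $v$ is progressively measurable with finite expected cost.*

Put $V_L(f)=\sup_X\{\mathbb Ef(B_1+X)-\frac12Q_L(X)\}$.

**Lemma 3.** *If $f$ is bounded and Lipschitz, then in probability*

$$
\frac1N\max_{|x|=1}\sum_kf(y_k)\longrightarrow\mathcal E(f):=\inf_{\ell>0,\ L\in\mathcal L}\Big\{\alpha V_{\ell L}(f)+\frac1{2\ell}\int_0^1\frac{dt}{L}\Big\}.
$$

*Proof.* The function $N^{-1}\sum_kf(y_k)$ is $O(1)$-Lipschitz in $x$ w.h.p., and a cap of radius $\varepsilon$ has measure at least $(\varepsilon/3)^N$. So the maximum is w.h.p. within $O(\varepsilon)+\beta^{-1}\log(3/\varepsilon)$ of $\mathcal P_\beta/\beta$. It remains to show that $\mathcal P_\beta/\beta\to\mathcal E(f)$.

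Set $\Lambda(t)=\beta\int_t^1m$ and rescale $v$ by $\beta$. Lemma 1 gives

$$
\frac{\mathcal P_\beta}\beta=\inf_\Lambda\{\alpha V_\Lambda(f)+S_\beta(\Lambda)\},\qquad
S_\beta(\Lambda)=\frac12\int_0^1\Big(\frac1\Lambda-\frac1{\beta(1-t)}\Big)dt .
$$

The infimum is over nonzero concave nonincreasing $\Lambda$ with $\Lambda(1)=0$ and slopes at least $-\beta$.

Given $\ell$ and $L$, the trial $\Lambda=\min(\ell L,\beta(1-t))$ has $V_\Lambda\le V_{\ell L}$ and $S_\beta(\Lambda)\le\frac1{2\ell}\int dt/L$. Hence $\mathcal P_\beta/\beta\le\mathcal E(f)$.

Conversely, given $\Lambda$, the function $\Lambda+\varepsilon$ has the form $\ell L$. Passing to it adds an atom of mass $\varepsilon$ to $\gamma$. If $a$ is the Lipschitz constant of $f$, this gains at most $\sup_v(a\varepsilon|v|-\varepsilon v^2/2)=a^2\varepsilon/2$ in $V$. The integrand of $S_\beta$ is nonnegative, so splitting the integral at $1-\varepsilon^2$ gives

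$$
\frac12\int_0^1\frac{dt}{\Lambda+\varepsilon}\le S_\beta(\Lambda)+\frac\varepsilon2+\frac1\beta\log\frac1\varepsilon .
$$

Thus $\mathcal E(f)\le\mathcal P_\beta/\beta+O(\varepsilon)+\beta^{-1}\log(1/\varepsilon)$. Let $\beta\to\infty$ and then $\varepsilon\to0$. ∎

### 2.3. Hard constraints

Theorem A has no preferred direction, whereas the knapsack problem has one. We create such a direction by minimizing $\bar y$, which is the overlap of $x$ with the mean row of $G$. Put

$$
J(\kappa,\ell)=\frac\ell2+\frac{W(\kappa+\ell)}{2\alpha\ell}.
$$

**Proposition 1.** *Fix $\kappa\in\mathbb R$ and $\varepsilon>0$.*

*(a) For each $\ell>0$, w.h.p. every unit $x$ with $Gx\ge\kappa$ has $-\bar y\le J(\kappa,\ell)+\varepsilon$.*

*(b) If $J(\kappa,\ell)\ge t$ for all $\ell>0$, then w.h.p. some unit $x$ has $Gx\ge\kappa-\varepsilon$ and $-\bar y\ge t-\varepsilon$.*

*Proof.* Let $f_\infty(y)=-y$ for $y\ge\kappa$, and $f_\infty(y)=-\infty$ otherwise. For $L\in\mathcal L$ we have $Q_L(X+\ell)=Q_L(X)+2\ell\,\mathbb EX+\ell^2$. Therefore

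$$
\alpha V_{\ell L}(f_\infty)+\frac1{2\ell}\int_0^1\frac{dt}L=\frac{\alpha\ell}2+\frac{F(L,\kappa+\ell)}{2\ell},\tag{7}
$$

and the infimum of (7) over $L$ is $\alpha J(\kappa,\ell)$.

For $A>1$, the function $f_A(y)=\max\{-y-A(\kappa-y)_+,-A^3\}$ is bounded and Lipschitz. It satisfies $f_\infty\le f_A\le|\kappa|$. Since $(u-A^3)_+\le u^2/(4A^3)$, uniformly over variables $Y$ with bounded second moment we have

$$
\mathbb Ef_A(Y)\le-\mathbb EY-A\,\mathbb E(\kappa-Y)_++O(1/A).\tag{8}
$$

(a) Fix $L$. As $A\to\infty$, near maximizers $X_A$ for $V_{\ell L}(f_A)$ are bounded in $L^2$. By (8), $\mathbb E(\kappa-B_1-X_A)_+\to0$, so every weak limit $X$ satisfies $B_1+X\ge\kappa$. Weak lower semicontinuity of $Q_L$ and (8) now give $\limsup_AV_{\ell L}(f_A)\le V_{\ell L}(f_\infty)$. Choose $L$ nearly optimal in (7), take $A$ large, and apply Lemma 3 to $f_A$.

(b) We have $\mathcal E(f_A)\ge\alpha t$ by (7). Apply Lemma 3, and then (8) to the empirical law of the $y_k$. W.h.p. some unit $x$ satisfies

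$$
-\bar y\ge t-O(1/A),\qquad K^{-1}\sum_k(\kappa-y_k)_+=O(1/A).
$$

For any fixed $\delta>0$ and large $A$, at most $\delta K$ indices then have $y_k<\kappa-\varepsilon$.

We first make these violations small in Euclidean norm. Fix $\eta>0$. For each deterministic set $I$ with $|I|\le\delta K$, let $x_I$ maximize $-\sum_{k\notin I}y_k$ over unit vectors with $y_k\ge\kappa-\varepsilon$ for $k\notin I$. Choose it measurably from the rows outside $I$, and take a fixed unit vector if there is no competitor. Since $x_I$ is independent of the rows in $I$,

$$
\mathbb P\Big(\sum_{k\in I}(Gx_I)_k^2>\eta^2N\Big)\le2^{\delta K/2}e^{-\eta^2N/4}.
$$

For small $\delta$ this survives a union bound over $I$. Now take $I$ to be the set of indices violated by $x$. Then $x$ is a competitor for $x_I$, and omitting the rows in $I$ changes $\bar y$ by $O(\sqrt\delta)$. So, for small $\delta$ and large $A$, the vector $x_I$ has $-\bar y\ge t-\varepsilon$ and

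$$
|(\kappa-\varepsilon-Gx_I)_+|\le2\eta\sqrt N.\tag{9}
$$

Next we remove the violations. There is $c=c(\alpha)>0$ such that w.h.p.

$$
|G^{\mathsf T}\lambda|+|\lambda|_1\ge c\sqrt N\,|\lambda|\qquad\text{for all }\lambda\in\mathbb R^K.\tag{10}
$$

To see this, let $\mathcal T=\{|\lambda|=1,\ |\lambda|_1\le c\sqrt N\}$. Its Gaussian width is at most $c\tau\sqrt N+(K\,\mathbb E(|Z|-\tau)_+^2)^{1/2}$ for every $\tau>0$. This is below $\sqrt N/3$ for large $\tau$ and small $c$. Gordon's inequality [16] says that w.h.p. $\min_{\mathcal T}|G^{\mathsf T}\lambda|$ is at least $\sqrt N-o(\sqrt N)$ minus the width. This proves (10).

Choose $\eta=c\varepsilon/2$. By (9) and (10), every probability vector $\lambda$ satisfies

$$
\max_{|d|\le\varepsilon}\lambda\cdot\big(G(x_I+d)-\kappa+2\varepsilon\big)\ge-2\eta\sqrt N|\lambda|+\varepsilon\big(|G^{\mathsf T}\lambda|+|\lambda|_1\big)\ge0 .
$$

The minimax theorem gives $d$ with $|d|\le\varepsilon$ and $G(x_I+d)\ge\kappa-2\varepsilon$. Normalizing $x_I+d$ proves (b) with $O(\varepsilon)$ in place of $\varepsilon$, which suffices. ∎

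### 2.4. From the perceptron to the knapsack

Let $h_1,h_2$ be independent $\mathcal N(0,I/N)$ vectors. For a nonempty compact set $S$ of unit vectors, put $\omega(S)=\mathbb E\max_{x\in S}x\cdot h_1$ and $\Pi x=(x\cdot h_1,x\cdot h_2)$. The next lemma says that $\Pi S$ approximates a full disc, even when $S$ is not convex.

**Lemma 4.** *The following hold w.h.p., uniformly in the deterministic choices of $S$ and $z$.*

*(i) For fixed $\varepsilon>0$, every $x\in S$ has $|\Pi x|\le\omega(S)+\varepsilon$.*

*(ii) Given $z\in\mathbb R^2$ with $|z|\le\omega(S)$, some $x\in S$ has $|\Pi x-z|\le N^{-1/3}$.*

*Proof.* Let $h_3$ be a third independent copy. For a unit vector $a\in\mathbb R^3$, put $h_a=\sum_ia_ih_i$. By Gaussian concentration, $\max_Sx\cdot h_a$ has mean $\omega(S)$ and variance at most $1/N$. A finite net of directions gives (i).

For (ii), choose $a$ with $\omega(S)(a_1,a_2)=z$, and let $x$ maximize $x\cdot h_a$. If $a'\perp a$ is a unit vector, then $h_{a'}$ is independent of $x$, so $x\cdot h_{a'}\sim\mathcal N(0,1/N)$. Thus $(x\cdot h_i)_{i\le3}$ differs from $\omega(S)a$ by $O(N^{-1/2})$ in $L^2$. ∎

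**Proposition 2.** *Let $e$ be a deterministic unit vector and let $r>0$.*

*(a) If $W(\kappa)<r^2$, then w.h.p. no unit $x$ has $Gx\ge\kappa$ and $x\cdot e\ge r$.*

*(b) If $W(\kappa)>r^2$, then w.h.p. some unit $x$ has $Gx\ge\kappa$ and $x\cdot e=r+O(N^{-1/3})$.*

*Proof.* By rotation invariance we may take $e=h_2/|h_2|$, with $h_2$ independent of $G$. Let $\bar g$ be the mean row of $G$, and let $G^\circ$ be $G$ with $\bar g$ subtracted from each row. Set $h_1=\sqrt{K/N}\,\bar g$. Then $G^\circ,h_1,h_2$ are independent. W.h.p., uniformly over unit $x$,

$$
Gx=G^\circ x+\bar y,\qquad\bar y=\frac{x\cdot h_1}{\sqrt\alpha}+o(1).
$$

We apply Lemma 4, conditionally on $G^\circ$, to the sets $S(\kappa)=\{|x|=1:G^\circ x\ge\kappa\}$.

(a) Suppose that such an $x$ exists. Choose $\nu\in\varepsilon\mathbb Z\cap[-2,2]$ within $\varepsilon$ of $x\cdot h_1$. There are only finitely many choices, so the estimates below hold for all of them at once. Put

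$$
R=\sqrt{r^2+\nu^2},\qquad\ell=\frac{R+\nu}{\sqrt\alpha},\qquad\kappa_\nu=\kappa-\frac{\nu+2\varepsilon}{\sqrt\alpha}.
$$

Since $r>0$, $\ell$ is bounded away from zero. We have $x\in S(\kappa_\nu)$, so (i) gives $\omega(S(\kappa_\nu))\ge R-3\varepsilon$. By (ii), some $x'\in S(\kappa_\nu)$ has $|x'\cdot h_1+R|\le4\varepsilon$. This vector satisfies

$$
Gx'\ge\kappa-\ell-C\varepsilon,\qquad-\bar y\ge R/\sqrt\alpha-C\varepsilon,
$$

with $C=C(\alpha)$. Apply Proposition 1(a) at margin $\kappa-\ell-C\varepsilon$ and multiply by $2\alpha\ell$. We obtain

$$
r^2=2\sqrt\alpha\,\ell R-\alpha\ell^2\le W(\kappa-C\varepsilon)+O(\varepsilon).
$$

This is false for small $\varepsilon$.

(b) By Lemma 2(b) there is $\nu$ such that $W(\kappa+\delta)+\alpha\delta^2\ge W(\kappa)-2\sqrt\alpha\,\nu\delta$ for all $\delta$. Put $R=\sqrt{W(\kappa)+\nu^2}$ and $\kappa'=\kappa-(R+\nu)/\sqrt\alpha$. Taking $\delta=\kappa'+\ell-\kappa$ gives

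$$
W(\kappa'+\ell)\ge R^2-(\sqrt\alpha\,\ell-R)^2 .
$$

That is, $J(\kappa',\ell)\ge R/\sqrt\alpha$ for every $\ell>0$.

Proposition 1(b) provides a unit $x$ with $Gx\ge\kappa'-\varepsilon$ and $-\bar y\ge R/\sqrt\alpha-\varepsilon$. It lies in $S=S(\kappa-\nu/\sqrt\alpha-2\varepsilon)$ and has $-x\cdot h_1\ge R-O(\varepsilon)$. By (i), $\omega(S)\ge R-O(\varepsilon)\ge\sqrt{r^2+\nu^2}$ for small $\varepsilon$.

Now use (ii) with $z=(\nu,r)$. It gives a unit $x'$ with $Gx'\ge\kappa-3\varepsilon$ and $x'\cdot e=r+O(N^{-1/3})$. Since $W$ is continuous, we may start from a slightly larger $\kappa$ and so remove the $3\varepsilon$. ∎

*Proof of Theorem 1.* The root exists and is unique by Lemma 2. Put $G=-\xi/\sigma$, $e=(1,\dots,1)/\sqrt N$ and $u=e+s/\sqrt N$. The spherical condition is $|u-e|=1$. Apart from the empty knapsack $u=0$, it says that $u=2rx$ with $|x|=1$ and $r=x\cdot e>0$. The definition of $M$ and the constraints (2) become

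$$
r^2=\rho+\frac M{2\sqrt N},\qquad Gx\ge\frac M{4\sigma r}.\tag{11}
$$

The last bound increases with $M$. Hence a feasible $M\ge4\sigma\sqrt\rho\,(\kappa_*+\varepsilon)$ would give $Gx\ge\kappa_*+\varepsilon/2$ and $x\cdot e\ge\sqrt\rho-o(1)$. Proposition 2(a) excludes this.

Conversely, let $M=4\sigma\sqrt\rho\,(\kappa_*-2\varepsilon)$. Proposition 2(b) gives a unit $x$ with $Gx\ge\kappa_*-\varepsilon$ and $x\cdot e=\sqrt\rho+O(N^{-1/3})$. Since $\rho<1$, a unit vector $(1+O(N^{-1/3}))x+O(N^{-1/3})e$ has exactly the overlap required in (11). The entries of $Ge$ are $O(\sqrt{\log N})$ w.h.p., so the margin of this vector is at least $\kappa_*-\varepsilon-o(1)$. Thus $M$ is feasible. ∎

## 3. Replica symmetry and its breaking

### 3.1. AT point

Define $\kappa_{RS}$ by $W_{RS}(\kappa_{RS})=\rho$. For $\rho=1/2$, the value $M=2\sqrt2\,\sigma\kappa_{RS}$ solves

$$
\alpha\,\mathbb E\Big(\frac M{2\sigma}-\sqrt2Z\Big)_+^2=1,
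$$

which is the $q\to1$ limit of the RS calculation in [2]. Along the RS curve,

$$
\alpha\Phi(\kappa_{RS})=\frac{1-\rho}{\mathbb E[(\kappa_{RS}-Z)^2\mid Z<\kappa_{RS}]}.\tag{12}
$$

Given $Z<\kappa$, the variable $U=\kappa-Z$ has density proportional to $e^{\kappa u-u^2/2}$ on $u>0$. Its second moment increases from $0$ to $\infty$, with derivative $\operatorname{Cov}(U,U^2)>0$ in $\kappa$. Also $d\kappa_{RS}/d\alpha<0$. So (12) has positive derivative in $\alpha$, and it crosses $1$ at a single point $\alpha_c$, given by

$$
(\kappa_c^2+\rho)\Phi(\kappa_c)+\kappa_c\varphi(\kappa_c)=0,\qquad\alpha_c=\frac1{\Phi(\kappa_c)}.\tag{13}
$$

**Theorem 2.** *The equality $\kappa_*=\kappa_{RS}$ holds if and only if $\alpha\le\alpha_c$. As $\alpha\downarrow\alpha_c$,*

$$
\kappa_{RS}-\kappa_*\asymp(\alpha-\alpha_c)^3,
$$

*where $\asymp$ denotes bounds in both directions with positive constants depending only on $\rho$.*

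For $\rho=1/2$, tables of the normal distribution give

$$
\kappa_c\approx-0.925,\qquad\alpha_c\approx5.64,\qquad M_c\approx-2.62\,\sigma .
$$

The value of $\alpha_c$ does not depend on $\sigma$. In particular, the RSB correction to $M_{\rm opt}$ reported in [2] is absent for $0.846<\alpha\le\alpha_c$.

Exactness for $\alpha\le\alpha_c$ follows at once from (6). We now prove the converse and the cubic law.

### 3.2. Onset of symmetry breaking

We need a dual bound. If $\lambda\ge0$ is square integrable with integrand $\zeta$, then

$$
C_L(\kappa)\ge2\,\mathbb E[\lambda(\kappa-B_1)]-(\mathbb E\lambda)^2-\int_0^1L\,\mathbb E\zeta_t^2\,dt .\tag{14}
$$

Indeed, completing squares gives $Q_L(X)\ge2\mathbb E[\lambda X]-(\mathbb E\lambda)^2-\int L\,\mathbb E\zeta^2$, and every admissible $X$ is at least $\kappa-B_1$. From now on we write $w=1/L$.

**Lemma 5.** *If $\Delta=\alpha\Phi(\kappa)-1>0$, then $W(\kappa)<W_{RS}(\kappa)$. For small $\Delta>0$ the difference is $\asymp\Delta^3$, uniformly for $(\alpha,\kappa)$ in compact sets.*

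*Proof.* For the upper bound on $W$, let $L=1$ on $[0,1-\delta]$, and let it decrease affinely to $L(1)=1/2$. Then

$$
\int_0^1w=1+(2\log2-1)\delta,\qquad\tau^2:=\int_0^1w^2=1+\delta .
$$

Put $H=\int_0^1w\,dB$ and $\lambda=(\kappa-H)_+$. The integrand of $\lambda$ is $-wp_t$, where $p_t=\mathbb P(H<\kappa\mid\mathcal F_t)$ has mean $p=\Phi(\kappa/\tau)$. Hence

$$
\mathbb E[\lambda B_1]=-p\int w,\qquad\mathbb E\lambda^2=\kappa\,\mathbb E\lambda+\tau^2p,\qquad(\mathbb E\lambda)^2+\int L\,\mathbb E\zeta^2=\mathbb E\lambda^2-\int(w^2-w)\mathbb Ep_t^2 .
$$

Substituting in (14), we get

$$
C_L(\kappa)\ge\kappa\,\mathbb E\lambda+p\int_0^1w-\int_{1-\delta}^1(w^2-w)\,\mathbb E[p_t(1-p_t)]\,dt .
$$

For $t\ge1-\delta$, the conditional variance of $H$ is $O(\delta)$ and its conditional mean has a bounded density. So $\mathbb E[p_t(1-p_t)]=O(\sqrt\delta)$. Moreover, $\kappa\,\mathbb E\lambda+p=\kappa\,\mathbb E(\kappa-\tau Z)_++\Phi(\kappa/\tau)$ equals $\mathbb E(\kappa-Z)_+^2$ at $\tau=1$, and its $\tau$-derivative vanishes there. It follows that

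$$
W(\kappa)\le W_{RS}(\kappa)-(2\log2-1)\Delta\,\delta+O(\delta^{3/2}).
$$

Small $\delta$ gives the strict inequality. The choice $\delta=c\Delta^2$ with small $c$ gives a difference of at least $c'\Delta^3$.

For the lower bound on $W$, let $\psi(z)$ be the average of $\max(z+u,\kappa)$ over $u\in[-\eta,\eta]$. Its derivative rises linearly from $0$ to $1$ on $[\kappa-\eta,\kappa+\eta]$. Therefore

$$
\mathbb E(1-\psi'(Z))^2=\Phi(\kappa)-\frac\eta3\varphi(\kappa)+O(\eta^2),\qquad
\mathbb E(\psi(Z)-Z)^2=\mathbb E(\kappa-Z)_+^2+O(\eta^3).
$$

For small $\Delta$, Lemma 2(a) applies with $\eta=6\Delta/(\alpha\varphi(\kappa))$. It gives $W\ge W_{RS}-O(\Delta^3)$. ∎

*Proof of Theorem 2.* For $\alpha>\alpha_c$, Lemma 5 gives $W(\kappa_{RS})<\rho$, so $\kappa_*<\kappa_{RS}$. Then $W(\kappa_*)<W_{RS}(\kappa_*)$, and (6) forces $\Delta(\kappa_*)>0$. Thus $0<\Delta(\kappa_*)<\Delta(\kappa_{RS})\asymp\alpha-\alpha_c$ near $\alpha_c$, and

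$$
\kappa_{RS}-\kappa_*\asymp W_{RS}(\kappa_*)-\rho=W_{RS}(\kappa_*)-W(\kappa_*)\asymp\Delta(\kappa_*)^3 .
$$

This first gives $\kappa_{RS}-\kappa_*=O((\alpha-\alpha_c)^3)$. Hence $\Delta(\kappa_*)\asymp\alpha-\alpha_c$, and the two-sided bound follows. ∎

### 3.3. Finite step RSB solutions

Let $\mathcal L_n$ consist of the piecewise affine members of $\mathcal L$ with at most $n+1$ pieces. This class contains the $n$ step Parisi ansatz. For example, the one step parameters $(Q,\mu)$ of [2] correspond to $L=1$ on $[0,(1+Q)/2]$, followed by an affine piece ending at $L(1)=1/[1+\mu(1-Q)]$. The best $n$ step estimate of $\kappa_*$ is

$$
\kappa_n=\inf\{\kappa:\ F(L,\kappa)\le\rho\ \text{ for some }L\in\mathcal L_n\}\ \ge\ \kappa_* .
$$

**Theorem 3.** *If $\alpha>\alpha_c$, then $\kappa_n>\kappa_*$ for every finite $n$.*

The idea is to shrink the sphere slightly. Convexity of the constraints shows that this raises the attainable overlap with $e$ at a linear rate, and a finite step optimizer would forbid such a gain.

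*Proof.* Write $\kappa=\kappa_*$. We saw that $\alpha\Phi(\kappa)>1$. Also $\kappa<0$, since otherwise $\rho\le W_{RS}(\kappa)\le1-\alpha\Phi(\kappa)<0$. Put $W_T=T\,W(\kappa/\sqrt T)$. By scaling, Proposition 2 holds for vectors with $|x|^2=T$ if $W(\kappa)$ is replaced by $W_T$.

*Step 1: there is $c>0$ with $W_{1-\varepsilon}\ge\rho+c\varepsilon$ for all small $\varepsilon>0$.*

Choose $T_0\in(0,1)$ with $\alpha\Phi(\kappa/\sqrt{T_0})=1$. The function $T-\alpha\mathbb E(\kappa-\sqrt TZ)_+^2$ has derivative $1-\alpha\Phi(\kappa/\sqrt T)<0$ on $(T_0,1]$. By (6), it follows that $W_{T_0}>W_{RS}(\kappa)\ge\rho$.

Take $0<r_1<\sqrt\rho<r_0<\sqrt{W_{T_0}}$. By Proposition 2(b), w.h.p. there are vectors $x_0,x_1$ with

$$
Gx_i\ge\kappa,\qquad x_i\cdot e\ge r_i,\qquad|x_0|^2=T_0,\qquad|x_1|=1 .
$$

For $\varepsilon<1-T_0$, some point $(1-t)x_1+tx_0$ has squared norm $1-\varepsilon$. Its norm is at least $1-2t$, so $t\ge\varepsilon/4$. This point satisfies all the constraints, and Proposition 2(a) gives

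$$
W_{1-\varepsilon}\ge\big(r_1+(r_0-r_1)\varepsilon/4\big)^2 .
$$

Let $r_1\uparrow\sqrt\rho$.

*Step 2: no Lipschitz $L\in\mathcal L$ attains $W(\kappa)$.*

Suppose that $L$ does. Let $X$ attain $C_L(\kappa)$, let $v$ be the martingale (5), and put

$$
\lambda=v_1,\qquad D_t=B_t-\int_0^tL'(u)v_u\,du .
$$

Then $B_1+X=D_1+L(1)\lambda$. Optimizing $v_1$ with the rest of $v$ held fixed gives

$$
L(1)\lambda=(\kappa-D_1)_+ .\tag{15}
$$

Thus $\lambda\ge0$ and $\lambda X=\lambda(\kappa-B_1)$. The variable $\lambda$ has mean $\mathbb EX$ and integrand $w\theta$, so $\mathbb E[\lambda X]=Q_L(X)$. Hence equality holds in (14) for this $\lambda$.

The drift of $D$ is square integrable, so the law of $D$ is absolutely continuous with respect to Wiener measure [17, chapter 7]. In particular $\mathbb P(D_1=\kappa)=0$. Put $p=\mathbb P(D_1<\kappa)$ and $s=1-\varepsilon$.

We have $D_1-D_s=B_1-B_s+O(\varepsilon)$ in $L^2$. Linearizing $(\kappa-\cdot)_+$ at $D_s$ with the increment $B_1-B_s$ makes an error of at most $|B_1-B_s|\,\mathbf 1\{|D_s-\kappa|\le|B_1-B_s|\}$. This is $o(\sqrt\varepsilon)$ in $L^2$, because the probability of the event tends to zero. So (15) gives

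$$
L(1)\lambda=(\kappa-D_s)_+-\mathbf 1\{D_s<\kappa\}(B_1-B_s)+o(\sqrt\varepsilon)\quad\text{in }L^2.
$$

Compare integrands on $[s,1]$, where $L(1)w\to1$ uniformly. We get $\int_s^1\mathbb E(\theta_t+\mathbf 1\{D_s<\kappa\})^2dt=o(\varepsilon)$, and therefore

$$
\int_s^1|\mathbb E\theta_t^2-p|\,dt=o(\varepsilon),\qquad\int_s^1|\mathbb E\theta_t+p|\,dt=o(\varepsilon).\tag{16}
$$

For small $\eta>0$, the function $L-\eta(t-s)_+$ belongs to $\mathcal L$. Apply (14) to it with the same $\lambda$. To first order in $\eta$, minimality of $L$ requires

$$
\int_s^1(t-s)\,w^2\,(1-\alpha\mathbb E\theta_t^2)\,dt\ge0 .
$$

Dividing by $\varepsilon^2$ and using (16), we obtain $\alpha p\le1$.

Now restrict $L$ to $[0,s]$. Let $C^{(s)}$ be the minimum in (3) for this time interval, with the constraint $B_s+X\ge\kappa$. Brownian scaling, with the trial $t\mapsto L(st)$, gives $W_s\le\int_0^sw-\alpha C^{(s)}$. The bound (14) on $[0,s]$, applied to $v_s=\mathbb E[\lambda\mid\mathcal F_s]\ge0$, reads

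$$
C^{(s)}\ge2\kappa\,\mathbb EX-(\mathbb EX)^2-\int_0^sw\,\mathbb E(2\theta_t+\theta_t^2)\,dt .
$$

This is an equality at $s=1$. By (16), $C^{(s)}\ge C_L(\kappa)-\varepsilon w(1)p+o(\varepsilon)$. Consequently

$$
W_{1-\varepsilon}\le\rho-\varepsilon w(1)(1-\alpha p)+o(\varepsilon)\le\rho+o(\varepsilon),
$$

which contradicts Step 1.

*Step 3: if $\kappa_n=\kappa$, then some $L\in\mathcal L_n$ attains $W(\kappa)$.*

Take $L_i\in\mathcal L_n$ and $\kappa^{(i)}\to\kappa$ with $F(L_i,\kappa^{(i)})\le\rho$. In (4), use $X=\max(B_1+c,\kappa^{(i)})-B_1$, with $c$ so large that $\alpha\Phi(\kappa^{(i)}-c)\le1/2$. This shows that $\int dt/L_i$ is bounded.

By concavity, a subsequence converges locally uniformly on $[0,1)$ to a function $L\ge1-t$ with at most $n+1$ affine pieces. Extend $L$ continuously to $1$. Fatou's lemma gives $\int dt/L<\infty$, which forces $L(1)>0$. So $L\in\mathcal L_n$.

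Let $X$, with integrand $\theta$, attain $C_L(\kappa)$. Fix $\eta>0$ and $s<1$. Let $\tau$ be the first time after $s$ at which $B_t-B_s=-\eta$, capped at $1$. Define $X'$ by

$$
B_1+X'=\mathbb E[B_1+X\mid\mathcal F_s]+2\eta+B_\tau-B_s\ \ge\ \kappa+\eta .
$$

The integrand of $X'$ is $\theta_t$ before time $s$ and $-\mathbf 1\{t>\tau\}$ afterwards. For $s$ close to $1$ we have $\alpha\mathbb P(\tau<1)\le1$. For large $i$, (4) then gives

$$
\rho\ge\int_0^s\frac{1-\alpha\mathbb E\theta_t^2}{L_i(t)}\,dt-\alpha(\mathbb EX+2\eta)^2 .
$$

Let $i\to\infty$, then $s\to1$, then $\eta\to0$. We obtain $F(L,\kappa)\le\rho=W(\kappa)$. Since $L$ is Lipschitz, this contradicts Step 2. ∎

## 4. Summary and Discussion

The optimal profit of the continuous knapsack problem converges to $4\sigma\sqrt\rho\,\kappa_*$, where $W(\kappa_*)=\rho$. Each trial function $L$ yields an upper bound on this limit, and Lemma 2(a) yields explicit lower bounds.

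The RS value is exact precisely up to the point (13). In RS language, this is where the number $\alpha\Phi(\kappa)N$ of saturated constraints reaches the number of items. At half filling it lies at $\alpha_c\approx5.64$, far beyond the value found in [2]. Past this point the correction grows as $(\alpha-\alpha_c)^3$.

The question left in [2] about the one step solution therefore has a complete answer. For $\alpha\le\alpha_c$ that solution gives no correction to the RS value. For $\alpha>\alpha_c$ it strictly overestimates the profit, and so does every solution with finitely many steps.

We have not found the optimal order parameter in closed form for $\alpha>\alpha_c$, nor the coefficient of the cubic law. The reduction in Section 2.4 uses rotation invariance, so it does not cover the discrete problem of [1] or non-Gaussian loads.
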